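\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thmM}{Main Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}

\newcommand{\R}{\mathbb R}
\def\Vc{\mathcal{V}}
\def\Dc{\mathcal{D}}
\def\sm{\setminus}
\def\eps{\varepsilon}
\def\Vol{{\rm Vol}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Coconvex Aleksandrov--Fenchel inequality]
{An elementary proof of the Aleksandrov--Fenchel inequality for coconvex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the coconvex Aleksandrov--Fenchel inequality of Khovanskii and
Timorin from the multilinearity, translation invariance and monotonicity of
mixed volumes.
The argument is a telescoping sum.
It makes no use of the classical Aleksandrov--Fenchel inequality.
\end{abstract}
\maketitle

\section{Introduction}
The classical Aleksandrov--Fenchel inequality says that the mixed volumes
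of convex bodies in $\R^d$, $d\ge 2$, satisfy
$$
V(K,L,R_1,\dots,R_{d-2})^2\ge V(K,K,R_1,\dots,R_{d-2})\,V(L,L,R_1,\dots,R_{d-2}),
$$
see \cite[Section 7.3]{Sch}.
Khovanskii and Timorin \cite{KT1,KT2} showed that the opposite inequality
holds for coconvex bodies.
Their setting is as follows.

Fix a closed convex cone $C\subset\R^d$ with apex $0$ that has interior
points and contains no line.
A \emph{$C$-coconvex body} is a compact set $A\subset C$ with nonempty
interior for which $C\sm A$ is convex.
Such bodies are added by taking the Minkowski sum of their complements:
$$
C\sm(A\oplus B)=(C\sm A)+(C\sm B).
$$
A \emph{linear family} $\beta=(\Vc,\Omega,g)$ consists of a real vector space
$\Vc$, a nonempty open set $\Omega\subset\Vc$, and $C$-coconvex bodies $g(v)$,
$v\in\Omega$, subject to the condition
$$
g(\lambda_1v_1+\dots+\lambda_nv_n)=\lambda_1g(v_1)\oplus\dots\oplus\lambda_ng(v_n)
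$$
for all $\lambda_i>0$ and $v_i\in\Omega$ with $\sum\lambda_iv_i\in\Omega$.
Let $\Vol_\beta(v)$ be the volume of $g(v)$.
This function extends to a homogeneous polynomial of degree $d$ on $\Vc$, as
the proof below will also show.
Mark $d-2$ points $v_1,\dots,v_{d-2}\in\Omega$, write $\partial_v$ for the
derivative along $v$, and put
$$
B^C_\beta(u_1,u_2)=\frac1{d!}\,\partial_{u_1}\partial_{u_2}
\partial_{v_1}\dots\partial_{v_{d-2}}\Vol_\beta,\qquad
Q^C_\beta(u)=B^C_\beta(u,u).
$$

\begin{thmM}[Khovanskii--Timorin]
We have $Q^C_\beta(u)\ge0$ for every $u\in\Vc$.
Consequently, for all $u_1,u_2\in\Vc$,
$$
B^C_\beta(u_1,u_2)^2\le B^C_\beta(u_1,u_1)\,B^C_\beta(u_2,u_2).
$$
\end{thmM}

In \cite{KT1,KT2} this theorem is reduced to the classical
Aleksandrov--Fenchel inequality, which carries all the difficulty.
Kaveh and Khovanskii \cite{KK} obtain it from the Teissier--Rees--Sharp
inequality for mixed multiplicities and the local Bernstein--Kushnirenko theorem.
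Earlier, Fillastre \cite{Fi} had proved a Fuchsian version by treating smooth
and polyhedral bodies and then approximating.
Related Cauchy--Schwarz inequalities for convex functions belong to the theory
of mixed Monge--Amp\`ere measures and integration by parts; see \cite{Le}
and the references there.

The proof given here assumes only the three basic properties of mixed volumes
listed at the start of Section 2.
It needs no Brunn--Minkowski inequality, no area measures, no smooth or
polyhedral approximation, and no induction on the dimension.
A coconvex body is encoded by a difference of support functions that vanishes
on a half-space.
We cut such a function at equally spaced levels, apply monotonicity once at
each level, and add the results.

Several ingredients are borrowed.
The truncation of the cone and the identity $(V)$ below come from \cite{KT1},
and coconvex bodies are viewed as differences of convex bodies in \cite{KT2}.
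The Lemma is a known convex hull identity, see \cite[Lemma 2.9]{XZ} and its
references, and compare \cite{Es}; we include its short proof.
Cutting at levels is modelled on the comparison principle of pluripotential
theory \cite{BT}, and convexity with respect to the level is the mechanism
behind shadow systems \cite{Sh}.
The contribution of this note is the telescoping proof of the Proposition,
which takes the place of the classical inequality.

\section{Proof of the Main Theorem}
For a nonempty compact convex set $K\subset\R^d$, let
$h_K(y)=\max_{x\in K}\langle x,y\rangle$ be its support function.
Sums, non-negative multiples and maxima of support functions are support
functions.
Let $\Dc$ be the vector space of their differences.
If $f=h_K-h_L$, then $f^+=\max(f,0)=\max(h_K,h_L)-h_L$ and $f^-=f^+-f$ also lie
in $\Dc$.
We use the following textbook facts \cite[Sections 5.1 and 5.2]{Sch}.
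\begin{enumerate}
\item \emph{Multilinearity.} There is a symmetric $d$-linear form $V$ on $\Dc$
such that $V(h_K,\dots,h_K)=\Vol(K)$ for all $K$.
\item \emph{Translation invariance.} The form $V$ vanishes if one of its
arguments is a linear function.
\item \emph{Monotonicity.} The form $V$ is non-negative if one of its arguments
is a non-negative function and the others are support functions.
\end{enumerate}
Fix nonempty compact convex sets $R_1,\dots,R_{d-2}$, and set
$$
F(f,f')=V(f,f',h_{R_1},\dots,h_{R_{d-2}}),\qquad F[f]=F(f,f).
$$

\begin{lem}
If $f,f'\in\Dc$ and the product $ff'$ is identically zero, then $F(f,f')=0$.
\end{lem}

\begin{proof}
Passing to positive and negative parts, we may assume that $f,f'\ge0$.
Write $f-f'=h_K-h_L$, and let $M$ be the convex hull of $K\cup L$.
Then $f=h_M-h_L$ and $f'=h_M-h_K$.
For every nonempty compact convex $X$, the sets $K+M+X$ and $L+M+X$ have
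intersection $K+L+X$ and union $2M+X$.
The first claim holds because $\min(h_K,h_L)+h_M=h_K+h_L$.
For the second, write a point of $2M$ as $(2-\lambda)a+\lambda b$ with $a\in K$,
$b\in L$, $0\le\lambda\le2$; it lies in $a+M$ if $\lambda\le1$, and in $b+M$
if $\lambda\ge1$.
Hence
$$
\Vol(2M+X)+\Vol(K+L+X)=\Vol(K+M+X)+\Vol(L+M+X).
$$
Take $X=\sum\lambda_iR_i$ with $\lambda_i\ge0$, and compare the coefficients of
$\lambda_1\cdots\lambda_{d-2}$.
With $h=h_K+h_L$, this gives $F[h+f+f']+F[h]=F[h+f]+F[h+f']$, that is,
$2F(f,f')=0$.
\end{proof}

\begin{prop}
Let $\ell$ be a nonzero linear function.
If $f\in\Dc$ vanishes on the half-space $\{\ell\le0\}$, then $F[f]\le0$.
\end{prop}

\begin{proof}
Put $p=\ell^+$; this is the support function of a segment.
Since $f$ is Lipschitz, we can rescale $\ell$ so that $|f|\le p$.
If $f'\in\Dc$ vanishes on $\{\ell\le0\}$, then $F(p,f')=F(\ell^-,f')=0$ by (2)
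and the Lemma.
This applies to $f$ and to all the functions
$$
f_t=(f-tp)^+,\qquad t\in\R.
$$
Let $q(t)=F(f,f_t)$.
For $s\le t$, the function $f_s-(f-sp)=(f-sp)^-$ vanishes wherever $f_t\ne0$.
By the Lemma,
$$
F(f_s,f_t)=F(f-sp,f_t)=q(t)\qquad\text{for }s\le t.\eqno{(F)}
$$

Write $f=h_K-h_L$, and put $h=h_L+p$.
For $t\le1$,
$$
f_t+h=\max\bigl(h_K+(1-t)p,\ h_L+p\bigr)
$$
is a support function.
Let $\eps=1/n$, where $n$ is a positive integer.
At each point, $f_t$ is convex in $t$, so
$\delta_t=f_{t-\eps}-2f_t+f_{t+\eps}\ge0$.
Now (3) and $(F)$ give, for $t\le1$,
$$
0\le F(\delta_t,f_t+h)=q(t+\eps)-q(t)+F(\delta_t,h).
$$
Add these inequalities for $t=-1,-1+\eps,\dots,1$.
We have $f_t=f-tp$ for $t\le-1$ and $f_t=0$ for $t\ge1$.
Therefore $q(-1)=F[f]$, $q(1+\eps)=0$ and $\sum\delta_t=\eps p$, and the sum reads
$$
0\le-F[f]+\eps F(p,h).
$$
It remains to let $n\to\infty$.
\end{proof}

We now pass to coconvex bodies.
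Choose a linear function $\xi$ that is positive on $C\sm\{0\}$.
For $t>0$, the truncated cone $C_t=C\cap\{\xi\le t\}$ has support function $tc$,
where $c=h_{C_1}$.
Let $C^\circ=\{c=0\}$ be the polar cone.
For a $C$-coconvex body $A$, define
$$
\psi_A(y)=\sup_{x\in C\sm A}\langle x,y\rangle\quad\text{if }y\in C^\circ,
\qquad \psi_A(y)=0\quad\text{otherwise}.
$$
Clearly $\psi_{\lambda A\oplus\mu B}=\lambda\psi_A+\mu\psi_B$ for $\lambda,\mu>0$.
If $e$ is an interior point of $C$, then the half-space
$H=\{y\,|\,\langle e,y\rangle\ge0\}$ meets $C^\circ$ only at $0$.
Thus every $\psi_A$ vanishes on $H$.

For $t>\max_A\xi$, the convex set $\overline{C_t\sm A}$ contains the base
$D=C\cap\{\xi=t\}$ of $C_t$, and its support function is $tc+\psi_A$.
Indeed, if $y\notin C^\circ$, then the maximum of $\langle\cdot,y\rangle$ on $C_t$
is attained on $D$.
If $y\in C^\circ$, then $c(y)=0$, and moving a point of $C\sm C_t$ radially to $D$
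does not decrease $\langle\cdot,y\rangle$.
In particular, $\psi_A\in\Dc$.

The map $v\mapsto\psi_{g(v)}$ extends to a linear map $\Psi:\Vc\to\Dc$, since
$\Omega$ spans $\Vc$ and the map respects all linear relations among points of
$\Omega$.
To see the latter, write a relation as $\sum\lambda_iw_i=\sum\mu_jw'_j$ with
positive coefficients, fix $w\in\Omega$, and evaluate the map in two ways at
the point $w+\eps\sum\lambda_iw_i$, which lies in $\Omega$ for small $\eps>0$.
Every $\Psi(u)$, $u\in\Vc$, vanishes on $H$.

Put $P(f)=V(f,\dots,f)$.
For $v\in\Omega$ and all large $t$, subtracting the volume of $C_t\sm g(v)$
from that of $C_t$ gives
$$
\Vol_\beta(v)=t^d\,\Vol(C_1)-P(tc+\Psi(v)).\eqno{(V)}
$$
The right-hand side is a polynomial in $t$, so $(V)$ holds for all $t\in\R$.
The value $t=0$ shows that $\Vol_\beta$ extends to the homogeneous polynomial
$-P\circ\Psi$.
As $\Omega$ is open, $(V)$ is then an identity on $\Vc\times\R$.

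Finally, take $s$ so large that $sc+\Psi(v_i)$ is the support function of
$R_i=\overline{C_s\sm g(v_i)}$ for each marked point $v_i$, and form $F$ with
these sets $R_i$.
For $u\in\Vc$, apply the operator
$\frac1{d!}\partial_{(u,0)}^2\partial_{(v_1,s)}\dots\partial_{(v_{d-2},s)}$ to $(V)$.
It annihilates $t^d$, and we obtain
$$
Q^C_\beta(u)=-F[\Psi(u)].\eqno{(Q)}
$$
By the Proposition, the right-hand side is non-negative.
The second assertion of the Main Theorem is the Cauchy--Schwarz inequality for
the non-negative form $Q^C_\beta$.\qed

\begin{thebibliography}{KT2}

\bibitem[BT]{BT}
E. Bedford, B. A. Taylor,
\emph{A new capacity for plurisubharmonic functions},
Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Es]{Es}
A. Esterov,
\emph{Tropical varieties with polynomial weights and corner loci of piecewise
polynomials}, Mosc. Math. J. \textbf{12} (2012), 55--76.

\bibitem[Fi]{Fi}
F. Fillastre,
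\emph{Fuchsian convex bodies: basics of Brunn--Minkowski theory},
Geom. Funct. Anal. \textbf{23} (2013), 295--333.

\bibitem[KK]{KK}
K. Kaveh, A. Khovanskii,
\emph{On mixed multiplicities of ideals}, arXiv:1310.7979.

\bibitem[KT1]{KT1}
A. Khovanskii, V. Timorin,
\emph{Aleksandrov--Fenchel inequality for coconvex bodies}, arXiv:1305.4484.

\bibitem[KT2]{KT2}
A. Khovanskii, V. Timorin,
\emph{On the theory of coconvex bodies},
Discrete Comput. Geom. \textbf{52} (2014), 806--823; arXiv:1308.1781.

\bibitem[Le]{Le}
N. Q. L\^e,
\emph{A variational approach to degenerate Monge--Amp\`ere equations with mixed
measures and monotonicity}, arXiv:2603.19114.

\bibitem[Sch]{Sch}
R. Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem[Sh]{Sh}
G. C. Shephard,
\emph{Shadow systems of convex sets},
Israel J. Math. \textbf{2} (1964), 229--236.

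\bibitem[XZ]{XZ}
G. Xiong, D. Zou,
\emph{The equality cases of the Aleksandrov--Fenchel inequality},
arXiv:2612.11359.

\end{thebibliography}

\end{document}
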